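\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm,enumerate,dsfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\bm f}
\newcommand{\T}{\bm T}
\newcommand{\A}{\bm{\mathcal A}}
\newcommand{\calL}{\mathcal L}
\newcommand{\calC}{\mathcal C}
\newcommand{\bb}{\mathfrak b}
\newcommand{\DD}{\mathscr D}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Hypotheses}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title[Kernel estimates with critical exponents]{Kernel estimates with critical exponents for weakly coupled parabolic systems with unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

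\begin{document}

\begin{abstract}
We prove weighted pointwise bounds for the transition kernels of weakly coupled parabolic systems in $\R^d$, whose coefficients may be unbounded and different in each equation. The Lyapunov function only has to dominate the power $d$ of the drift and the power $d/2$ of the coupling terms, instead of powers larger than $d+2$ and $(d+2)/2$. Both exponents are optimal.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the size of the transition kernels $p_{hk}(t,x,y)$ of the semigroup associated with the operator
\begin{equation}\label{operator}
(\A\f)_h=\dv(Q^h\nabla f_h)+\langle b^h,\nabla f_h\rangle-\sum_{k=1}^mv_{hk}f_k,\qquad h=1,\ldots,m,
\end{equation}
which acts on functions $\f:\R^d\to\R^m$ and may have unbounded coefficients. We determine how large the coefficients can be, compared with a Lyapunov function, for a weighted bound on the kernels to hold.

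For one equation, the method of Lyapunov functions has been developed in \cite{BRS,MPR10,Sp} for bounded diffusion coefficients and in \cite{CKPR,KLR,Sh} for unbounded ones, among other papers. The Lyapunov function bounds a moment of order $s$ of the drift with respect to the kernel, and parabolic regularity turns this into a pointwise estimate when $s>d+2$. The local estimates of Shaposhnikov \cite{Sh}, which hold in the same range, measure the drift in the metric of the diffusion and require only a one-sided bound on the potential. Bogachev, R\"ockner and Shaposhnikov \cite{BRS} also consider moments of order $d$ which are bounded uniformly in time. For regular initial data they obtain $L^p$-estimates for every finite $p$. For invariant densities, moments of order $s>d$ give boundedness (see \cite{MPR05}).

For systems whose equations share the same diffusion matrix, Gaussian-type estimates are proved by form methods in \cite{ALM,ALMR}. The semigroup associated with \eqref{operator} is constructed in \cite{AL,AnL}. The result closest to ours is due to Addona, Lorenzi and Porfido \cite[Theorem 4.3]{ALP}, who bound $w(t,y)|p_{hk}(t,x,y)|$ for a weight $w$. They assume that, for some $s>d+2$, each of the eight functions
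\[
1,\quad \frac{|Q^k\nabla w|^2}{w^2},\quad \frac{|\dv(Q^k\nabla w)|}{w},\quad \frac{|D_tw|}{w},\quad |V|,\quad |b^k|^2,\quad |Q^k|^2,\quad |D_iq^k_{ij}|
\]
is at most a multiple of $(\nu/w)^{2/s}$, where $\nu$ is a time-dependent Lyapunov function.

Here, only the two quantities
\begin{equation}\label{ThetaGamma}
\begin{split}
\Theta&=\max_k\Big(\langle (Q^k)^{-1}b^k,b^k\rangle+\sum_{j\ne k}|v_{jk}|\Big),\\
\Gamma(w)&=\frac{|D_tw|}{w}+\max_k\frac{\langle Q^k\nabla w,\nabla w\rangle}{w^2}
\end{split}
\end{equation}
have to be controlled. We prove the weighted estimate (Theorem \ref{thm:main}) under the conditions
\[
w\le\nu,\qquad \Gamma(w)\le\kappa(\nu/w)^{2/s}\ \text{ for some }s>d,\qquad \Theta\le\kappa(\nu/w)^{2/d}.
\]
Thus the range $s>d+2$ is extended to $s>d$ for the weight, and up to the endpoint $s=d$ for the coefficients. The growth conditions on $Q^k$, on its derivatives, on the diagonal of $V$ and on the second-order derivatives of $w$ are removed. In every dimension the exponent $2/d$ is optimal, separately for the drift and for the coupling, and for $d\ge2$ the theorem fails if $s=d$ is allowed for the weight (Propositions \ref{prop:sharp} and \ref{prop:weight}). A suitable choice of $w$ gives an estimate which holds for every Lyapunov function, with no growth condition (Corollary \ref{cor:local}).

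The endpoint is out of reach of moment bounds alone. Indeed, if $f$ is smooth and positive, then $\pi=f^d$ is a stationary density for $\Delta+\langle b,\nabla\rangle$ with $b=\nabla\log\pi$, and $\int(1+|b|^d)\pi=\int(f^d+d^d|\nabla f|^d)$ does not control $\sup\pi$ when $d\ge 2$. We use two further pieces of information. First, the differential inequality satisfied by $\nu$ allows us to localize De Giorgi's iteration to sets where $\nu$ is almost constant. It follows that, at most times, the set where both the kernel and $\nu$ are large is much smaller than Chebyshev's inequality predicts. Second, since the coefficients do not depend on time, large values of the kernel persist for longer than parabolic scaling suggests. Together, these facts show that at every time $\Theta$ has subcritical integrability on the set where the kernel is large.

We prove the persistence by comparing the kernel with a slowed-down copy of itself. Such rescalings of time are used in the physics literature to derive thermodynamic uncertainty relations (see e.g.\ \cite{VVH}, and \cite{NH} for related bounds on the temporal Fisher information). The convex functional which measures the discrepancy is a variant of the general relative entropy of \cite{MMP}. As in \cite{ALP}, all the estimates are carried out for Dirichlet kernels in balls.

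Section \ref{sec:prel} contains the standing assumptions and the properties of the Dirichlet kernels. In Section \ref{sec:lyap} we integrate Lyapunov functions, and cut-off functions built from them, against these kernels. The kernel estimates are proved in Section \ref{sec:kernel}. Section \ref{sec:examples} shows their optimality and applies them to polynomially growing coefficients.

\smallskip
\paragraph{\bf Notation.}
$B(n)$ is the ball with center $0$ and radius $n$, $|E|$ is the Lebesgue measure of $E\subset\R^d$, and $M^-=\max\{-M,0\}$. We write $u(t)$ for $u(t,\cdot)$. We set $\langle\xi,\xi'\rangle_k=\langle Q^k\xi,\xi'\rangle$, $|\xi|_k^2=\langle\xi,\xi\rangle_k$ and $\bb^k=(Q^k)^{-1}b^k$, so that $|\bb^k|_k^2\le\Theta$. Further,
\[
\calL_k=D_t+\dv(Q^k\nabla)+\langle b^k,\nabla\rangle,\qquad r_k=v_{kk}-\sum_{j\ne k}|v_{kj}|,
\]
and $(\calC z)_k=-v_{kk}z_k+\sum_{j\ne k}|v_{jk}|z_j$ for $z\in\R^m$. Note that $\sum_k(\calC z)_k=-\sum_kr_kz_k$. Integrals without a specified domain are taken over the ball $\Omega$ under consideration.

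\section{Main assumptions and preliminary results}\label{sec:prel}
Let $\A^P$ be obtained from $\A$ by replacing $v_{hk}$ with $-|v_{hk}|$ for $h\ne k$. Our standing assumptions are those of \cite[Hypotheses 2.1]{ALP}.

\begin{hyp}\label{hyp:base}
\begin{enumerate}[\rm (i)]
\item The matrices $Q^k=(q^k_{ij})$ are symmetric and of class $C^{1+\alpha}_{\rm loc}$, and $b^k$ and $V=(v_{hk})$ are of class $C^\alpha_{\rm loc}$, for some $\alpha\in(0,1)$;
\item $Q^k\ge\eta I$ in $\R^d$ for some $\eta>0$ and every $k$;
\item there are $\lambda\ge0$ and a positive $\varphi\in C^2(\R^d)$, tending to $\infty$ at infinity, such that $\calL_k\varphi-r_k\varphi\le\lambda\varphi$ for every $k$;
\item $r_k\ge M$ in $\R^d$ for some $M\in\R$ and every $k$.
\end{enumerate}
\end{hyp}

\subsection{The Dirichlet semigroups}
Let $\Omega$ be a ball. The Dirichlet realization of $\A^P$ in $L^2(\Omega;\R^m)$ generates a positive analytic semigroup $(\T_\Omega(t))$. Applying the scalar elliptic $W^{1,p}$-estimates finitely many times to each equation, one sees that the domains of sufficiently high powers of the generator and of its adjoint embed in $H^1_0(\Omega)\cap C^{1/2}(\overline\Omega)$. In particular, $\T_\Omega(t)$ has a continuous kernel for $t>0$.

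By an \emph{orbit} starting at time $t_*$ we mean a function $\rho(t)=\T_\Omega(t-t_*)^*\f$, where $\bm 0\le\f\in L^2(\Omega;\R^m)$. By analyticity, its components belong to $C^1((t_*,\infty);H^1_0(\Omega)\cap C(\overline\Omega))$. They are nonnegative and satisfy
\begin{equation}\label{weak}
\int\phi D_t\rho_k=-\int\langle\nabla\rho_k-\rho_k\bb^k,\nabla\phi\rangle_k+\int\phi\,(\calC\rho)_k,\qquad\phi\in H_0^1(\Omega).
\end{equation}
Let $p^n_{hk}$ be the kernels of $(\T_{B(n)}(t))$. By the semigroup law, for fixed $h$ and $x\in B(n)$ the functions $\rho_k(t,y)=p^n_{hk}(t,x,y)$ form an orbit starting at any positive time.

\subsection{The kernels in the whole space}
We recall the following facts from \cite{AL} and \cite[Section 2]{ALP}. For data in $C_b(\R^d;\R^m)$, the Cauchy problems for $\A$ and $\A^P$ have unique classical solutions which are bounded in each strip $[0,T]\times\R^d$. They define semigroups $(\T(t))$ and $(\T^P(t))$ with integral kernels $p_{hk}$ and $p^P_{hk}$, and $|\T(t)\f|\le\T^P(t)|\f|$ componentwise. Moreover, $p^n_{hk}(t,x,\cdot)$ increases with $n$ to a version of $p^P_{hk}(t,x,\cdot)$. We use this version and, changing $p_{hk}(t,x,\cdot)$ on a null set if necessary, we have
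\begin{equation}\label{domination}
|p_{hk}|\le p^P_{hk}=\lim_{n\to\infty}p^n_{hk}\qquad\text{in }(0,\infty)\times\R^d\times\R^d.
\end{equation}

\section{Integral estimates for Lyapunov functions}\label{sec:lyap}
The following definition is less restrictive than \cite[Definition 3.1]{ALP}, since $\nu$ need not blow up at infinity or be dominated by $\varphi$.

\begin{definition}
A positive function $\nu\in C([0,T]\times\R^d)\cap C^{1,2}((0,T)\times\R^d)$ is a time-dependent Lyapunov function with respect to $g\in L^1(0,T)$ if $\calL_k\nu-r_k\nu\le g\nu$ in $(0,T)\times\R^d$ for every $k$. We then set $G(t)=\int_0^tg(\tau)d\tau$.
\end{definition}

If $J$ is a compact interval, we call $\nu$ a \emph{supersolution} in $J\times\overline\Omega$ if it is the product of a positive absolutely continuous function of $t$ and a positive function in $C^{1,2}(J\times\overline\Omega)$, and $\calL_k\nu\le r_k\nu$ for every $k$ and almost every $t$. A time-dependent Lyapunov function multiplied by $e^{-G}$ is a supersolution whenever $J\subset(0,T)$.

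\begin{lemma}\label{lem:test}
If $\rho$ is an orbit and $0\le\phi\in C^2(\overline\Omega)$, then
\begin{equation}\label{test}
\sum_k\int\phi D_t\rho_k\le\sum_k\int(\calL_k\phi-r_k\phi)\rho_k.
\end{equation}
If $\nu$ is a time-dependent Lyapunov function, then
\begin{equation}\label{moment}
\sum_k\int_{B(n)}\nu(t,y)p^n_{hk}(t,x,y)dy\le e^{G(t)}\nu(0,x),\qquad t\in(0,T),\ x\in B(n).
\end{equation}
\end{lemma}

\begin{proof}
Use $\phi\min\{\rho_k/\varepsilon,1\}$ as a test function in \eqref{weak}. The term in which the gradient falls on the second factor is
\[
-\frac1\varepsilon\int_{\{\rho_k<\varepsilon\}}\phi\langle\nabla\rho_k-\rho_k\bb^k,\nabla\rho_k\rangle_k\le\frac\varepsilon4\int\phi\Theta .
\]
Almost everywhere on $\{\rho_k=0\}$ we have $D_t\rho_k=0$, $\nabla\rho_k=0$ and $(\calC\rho)_k\ge0$. Letting $\varepsilon\to0$, integrating by parts and summing over $k$, we get \eqref{test}.

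By \eqref{test}, the product of $e^{-G(t)}$ and the left-hand side of \eqref{moment} is nonincreasing. It tends to $\nu(0,x)$ as $t\to0$, since $\nu$ is uniformly continuous in $[0,T]\times\overline{B(n)}$.
\end{proof}

Concave functions of $\nu$ are commonly used to prove \eqref{moment} (see e.g.\ \cite{ALP,Sh}). In the next lemma we keep the terms with a favorable sign, which are usually discarded. A \emph{cut-off} is a function $\chi\in C^2([0,\infty);[0,1])$ which is constant in $[0,1/2]$ and vanishes in $[4,\infty)$. We set $\|\chi\|=1+\|\chi'\|_\infty+\|\chi''\|_\infty$.

\begin{lemma}\label{lem:cutoff}
Assume that $r_k\ge0$ for every $k$. Let $\rho$ be an orbit starting before time $-1$ and let $\nu$ be a supersolution in $[-1,0]\times\overline\Omega$ with $\sum_k\int\nu(-1)\rho_k(-1)\le\delta$. For every $\Lambda>0$ there are functions $\sigma_k\ge0$ such that $\mu_\Lambda(t):=\sum_k\int\sigma_k(t)\rho_k(t)$ satisfies
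\begin{equation}\label{mu}
\int_{-1}^0\mu_\Lambda(t)dt\le\frac\delta\Lambda,
\end{equation}
and, for every cut-off $\chi$, the function $X=\chi(\nu/\Lambda)$ satisfies
\begin{equation}\label{Xbound}
|\nabla X|_k^2+|\calL_k(X^2)|\le C\|\chi\|^2\sigma_k
\end{equation}
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Set $\xi=\nu/\Lambda$, $\psi=\xi/(1+\xi)$ and
\[
\sigma_k=r_k\psi-\calL_k\psi=\frac{r_k\xi-\calL_k\xi}{(1+\xi)^2}+\frac{2|\nabla\xi|_k^2}{(1+\xi)^3}+\frac{r_k\xi^2}{(1+\xi)^2}.
\]
The three terms are nonnegative. Hence $|\calL_k\xi|+|\nabla\xi|_k^2\le C\sigma_k$ where $1/2\le\xi\le4$, and \eqref{Xbound} follows from the chain rule. By \eqref{test}, the derivative of $\sum_k\int\psi\rho_k$ is at most $-\mu_\Lambda$. Since $0\le\psi\le\nu/\Lambda$, this gives \eqref{mu}.
\end{proof}

\section{Kernel estimates}\label{sec:kernel}
\subsection{A normalized problem}
The main theorem will be reduced by scaling to the following situation, which we assume throughout this subsection. Here $s>d$ and $\delta\in(0,1]$.

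\begin{hyp}\label{hyp:norm}
\begin{enumerate}[\rm (i)]
\item $Q^k\ge I$ and $r_k\ge0$ in $\Omega$ for every $k$;
\item $\rho$ is an orbit starting before time $-1$, $\nu$ is a supersolution in $[-1,0]\times\overline\Omega$, and $\sum_k\int\nu(t)\rho_k(t)\le\delta$ for $t\in[-1,0]$;
\item $\omega:[-1,0]\times\overline\Omega\to[0,1]$ is Lipschitz continuous, $\omega\le\nu$, $\omega\rho_k\le1$ for every $k$ and, almost everywhere in $\{\omega>0\}$,
\[
\Gamma:=\Gamma(\omega)\le(\nu/\omega)^{2/s},\qquad\Theta\le(\nu/\omega)^{2/d}.
\]
\end{enumerate}
\end{hyp}

We set $u_k=\omega^2\rho_k$ and $U=\max_ku_k\le1$. Our goal is to show that $U(0)\le1/4$ if $\delta$ is small. If $u_k>\ell>0$ at some point, then $\omega>\ell$ and $\rho_k>\ell$ at that point. Moreover, by Chebyshev's inequality,
\begin{equation}\label{cheb}
|\{U(t)>\ell\}|\le\frac\delta\ell,\qquad|\{U(t)>\ell,\ \nu(t)\ge\Lambda\}|\le\frac{\delta}{\ell\Lambda}.
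\end{equation}
By $c$ and $C$ we denote positive constants depending only on $d$, $m$ and $s$. We also fix
\[
\gamma=\frac1d-\frac1s,\qquad A=3+\frac8\gamma,\qquad c_*=\frac{d\gamma}{40},\qquad\ell_0=\frac{c_*}{2\cdot8^A}.
\]

The first lemma is one step of De Giorgi's iteration, localized by means of $\nu$.

\begin{lemma}\label{lem:step}
Let $\chi$ be a cut-off, $\Lambda>0$, $X=\chi(\nu/\Lambda)$, $\ell_0\le\ell<\ell'$ and $J=[t-\tau,t]\subset[-1,0]$. Suppose that the sets $E(t')=\{X(t')>0,\ U(t')>\ell\}$ have measure at most $\alpha$ for $t'\in J$. Then
\begin{align*}
&(\ell'-\ell)^2|\{X(t)=1,\ U(t)>\ell'\}|\\
&\qquad\le C\bigg[\alpha^{1+\frac2d}\Big(\frac1\tau+\Lambda^{\frac2s}\Big)+\alpha^{\frac2d}\sup_{t'\in J}\int_{E(t')}\Theta+\|\chi\|^2\int_J\mu_\Lambda\bigg].
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $\alpha>0$. Let $z_k=(u_k-\ell)^+$ and $\mathfrak l=2\nabla\log\omega$. Formula \eqref{weak} with $\phi=2X^2\omega^2z_k$ gives, for almost every time,
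\begin{align*}
\frac{d}{dt}\int X^2z_k^2=\int_{\{z_k>0\}}\Big[&z_k^2D_t(X^2)+4X^2z_ku_kD_t\log\omega+2X^2z_k(\calC u)_k\\
&-2\langle\nabla z_k-u_k(\mathfrak l+\bb^k),\nabla(X^2z_k)+X^2z_k\mathfrak l\rangle_k\Big].
\end{align*}
The last product contains the term $-\langle\nabla(z_k^2),\nabla(X^2)\rangle_k$. We integrate it by parts and add it to $z_k^2D_t(X^2)$, obtaining $z_k^2[\calL_k(X^2)-\langle\bb^k,\nabla(X^2)\rangle_k]$. Since $v_{kk}\ge0$ and $0\le z_j\le u_j\le1$, we have $(\calC u)_k\le\Theta$. Young's inequality now yields
\[
\frac{d}{dt}\int X^2z_k^2+\frac12\int|\nabla(Xz_k)|_k^2\le C\int_{\{z_k>0\}}\big[X^2(\Theta+\Gamma)+|\nabla X|_k^2+|\calL_k(X^2)|\big].
\]
On $\{z_k>0\}$ we have $\rho_k>\ell_0$ and $X^2\Gamma\le C\Lambda^{2/s}$. We use \eqref{Xbound} and the Faber--Krahn inequality $\|f\|_2^2\le C|\{f\ne0\}|^{2/d}\|\nabla f\|_2^2$, and find that $\mathcal E=\sum_k\int X^2z_k^2$ satisfies
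\[
\mathcal E'+c\alpha^{-\frac2d}\mathcal E\le C\Big(\alpha\Lambda^{\frac2s}+\int_E\Theta+\|\chi\|^2\mu_\Lambda\Big)\qquad\text{in }J.
\]
To conclude, integrate this inequality and observe that $\mathcal E(t-\tau)\le m\alpha$ and $\exp(-c\tau\alpha^{-2/d})\le C\alpha^{2/d}/\tau$.
\end{proof}

Next, we improve the second estimate in \eqref{cheb} on average over time intervals much longer than $\Lambda^{-2/d}$.

\begin{lemma}\label{lem:average}
There is $\delta_1=\delta_1(d,m,s)>0$ with the following property. If $\delta\le\delta_1$, $\Lambda\ge2^{d/2}$ and $J\subset[-1/2,0]$ is an interval of length $\tau$, then
\[
\frac1\tau\int_J|\{\nu(t)\ge\Lambda,\ U(t)>2\ell_0\}|\,dt\le\frac2\Lambda\big(\tau\Lambda^{\frac2d}\big)^{-\frac d{d+2}}.
\]
\end{lemma}

\begin{proof}
Fix $t\in J$ and set $\ell_n=(2-2^{-n})\ell_0$, $I_n=(1-2^{-n-1},2+2^{1-n})$, $J_n=[t-2^{-n}\Lambda^{-2/d},t]$ and
\[
y_n=\Lambda\sup_{t'\in J_n}|\{\nu(t')/\Lambda\in I_n,\ U(t')>\ell_n\}|,\qquad\varepsilon(t)=\Lambda\int_{J_0}\mu_\Lambda .
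\]
We apply Lemma \ref{lem:step} on time intervals of length $2^{-n-1}\Lambda^{-2/d}$, with a cut-off which equals $1$ in $I_{n+1}$, vanishes outside $I_n$ and satisfies $\|\chi\|\le C4^n$. Since $\Theta\le(4\Lambda/\ell_0)^{2/d}$ on the sets $E(t')$, we get
\[
y_{n+1}\le C_164^n\big(y_n^{1+\frac2d}+\varepsilon(t)\big),\qquad C_1=C_1(d,m,s).
\]
Let $K=8^d$ and $y_*=(2C_1K)^{-d/2}$. By \eqref{cheb}, $y_0\le2\delta/\ell_0\le y_*$ if $\delta_1$ is small. If $y_n\le y_*K^{-n}$ and $\varepsilon(t)\le(y_*K^{-n})^{1+2/d}$, then $y_{n+1}\le y_*K^{-n-1}$. We stop at the first $n$ for which the condition on $\varepsilon(t)$ fails, or let $n\to\infty$ if $\varepsilon(t)=0$. In both cases,
\[
\Lambda|\{\Lambda\le\nu(t)\le2\Lambda,\ U(t)>2\ell_0\}|\le\inf_ny_n\le\varepsilon(t)^{\frac d{d+2}}.
\]
By \eqref{mu}, $\int_J\varepsilon(t)dt\le\Lambda^{-2/d}$. By Jensen's inequality, the mean value of the right-hand side over $J$ is therefore at most $(\tau\Lambda^{2/d})^{-d/(d+2)}$. It remains to replace $\Lambda$ by $2^j\Lambda$ and to sum the resulting bounds on the measures over $j\ge0$.
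\end{proof}

The following lemma is the persistence property mentioned in the introduction. Parabolic scaling corresponds to $q=d/2$, and the strict inequality is what we need.

\begin{lemma}\label{lem:persist}
There are $q>d/2$ and $\tau_0\in(0,1/4]$, depending only on $d$ and $s$, such that
\[
|\{U(t_2)>1/8,\ U(t_2-\tau)\le2\ell_0\}|\le C\tau^q,\qquad t_2\in[-1/4,0],\ \tau\in(0,\tau_0].
\]
\end{lemma}

\begin{proof}
The proof consists of four steps.

{\em Step 1: the functional.} Define $\Lambda$ by $\tau=\Lambda^{-2/d+\gamma/5}$ and set
\[
\varepsilon=\Lambda^{-\gamma},\quad\omega_0=\varepsilon^{\frac18},\quad L=\log_2\Lambda,\quad R=\varepsilon^{\frac34}\Lambda^{\frac2d},\quad t_1=t_2-\frac1{L^2R},\quad\theta=\tau L^2R .
\]
Then $\Lambda^{2/s}=\varepsilon^2\Lambda^{2/d}$, $\omega_0^{A-3}=\Lambda^{-1}$ and $\theta L=L^3\Lambda^{-\gamma/20}\sqrt\varepsilon$. We choose $\tau_0$ so small that
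\begin{equation}\label{param}
\varepsilon\le\tfrac12,\qquad L\ge2,\qquad t_1\ge-\tfrac12,\qquad\theta L\le\tfrac1{100}\sqrt\varepsilon .
\end{equation}
Fix a cut-off $\chi$ equal to $1$ in $[0,1]$ and let $X=\chi(\nu/\Lambda)$. For a function $\psi$ of time we write $\widetilde\psi(t)=\psi(t_1+(1-\theta)(t-t_1))$, so that $\widetilde\psi(t_1)=\psi(t_1)$ and $\widetilde\psi(t_2)=\psi(t_2-\tau)$.

Let $\rho^\flat$ be the orbit which starts at $t_1$ from $\rho(t_1)\mathds1_{\{\omega(t_1)\ge\omega_0\}}$, and let $f=\widetilde{\rho^\flat}$. By positivity and by \eqref{test} with $\phi=1$,
\begin{equation}\label{fmass}
0\le f_k\le\widetilde\rho_k,\qquad\sum_k\int f_k(t)\le\omega_0^{-1}\sum_k\int\omega(t_1)\rho_k(t_1)\le\omega_0^{-1}.
\end{equation}
We introduce the functions
\[
Z=\omega^{A+1}X^2,\qquad W=\max\{\omega,\omega_0\}^A,\qquad H=\widetilde W/W,\qquad\zeta_k=H\widetilde X^2f_k.
\]
Since $\omega\rho_k\le1$ and $\omega\le\min\{1,\nu\}$,
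\begin{equation}\label{Zbounds}
Z\rho_k^\varepsilon\le1,\qquad HZ\rho_k^\varepsilon\le1,\qquad\omega^{-2}Z\rho_k^{1+\varepsilon}\le\Lambda^{-1}\nu\rho_k\ \text{ in }\{0<\omega<\omega_0\}.
\end{equation}
In $\{X>0\}$ we have $\Gamma(W)\le C\Lambda^{2/s}\omega_0^{-2}=C\varepsilon R$. Hence
\begin{equation}\label{Hbound}
\Gamma(H)\le C\varepsilon R\qquad\text{in }\{X\widetilde X>0\}.
\end{equation}
Finally, for $\varsigma>0$ we set $z_k=(z_k^1,z_k^2)=(\rho_k,\zeta_k+\varsigma)$ and
\[
F(z^1,z^2)=\frac{(z^1)^{1+\varepsilon+L}}{(z^1+z^2)^L},\qquad\mathcal F(t)=\sum_k\int ZF(z_k),\qquad t\in[t_1,t_2].
\]
The function $F$ is of class $C^2$ in $[0,\infty)\times(0,\infty)$ and homogeneous of degree $1+\varepsilon$. Its partial derivatives $F_1$ and $F_2$ vanish when $z^1=0$, so that $ZF_i(z_k)\in H_0^1(\Omega)$ for $t>t_1$. The function $\mathcal F$ is continuous in $[t_1,t_2]$ and locally absolutely continuous in $(t_1,t_2]$.

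At time $t_1$ we have $ZF(z_k)\le\Lambda^{-1}\nu\rho_k$. This follows from \eqref{Zbounds} where $\omega<\omega_0$ or $\nu>\Lambda$. Elsewhere $\zeta_k=\rho_k$, so that $ZF(z_k)\le2^{-L}\omega\rho_k$. Therefore
\begin{equation}\label{initial}
\mathcal F(t_1)\le\Lambda^{-1}.
\end{equation}

{\em Step 2: the derivative of $\mathcal F$.} We fix $k$ and omit it where possible, also from $\langle\cdot,\cdot\rangle_k$ and $|\cdot|_k$. We write $F$ and $F_i$ for their values at $z_k$, and set
\[
\widehat\rho=z^1+z^2,\qquad\phi=ZF_2=-LZF/\widehat\rho,\qquad\mathfrak h=\mathds1_{\{X\widetilde X>0\}}\nabla\log H.
\]
Since the coefficients do not depend on $t$, $f$ satisfies \eqref{weak} with the right-hand side multiplied by $1-\theta$. We use the test function $\widetilde X^2H\phi$ and the identity
\begin{align*}
\langle\nabla f-f\bb,\nabla(\widetilde X^2H\phi)\rangle={}&\langle\nabla(\widetilde X^2f)-\widetilde X^2f\bb-2f\nabla(\widetilde X^2),\nabla(H\phi)\rangle\\
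&+\langle\nabla(fH\phi)-fH\phi\bb,\nabla(\widetilde X^2)\rangle.
\end{align*}
The first product on the right vanishes almost everywhere in $\{X\widetilde X=0\}$. Integrating the second one by parts, we obtain
\[
\int\phi D_t\zeta=\int\phi\zeta D_t\log H+(1-\theta)\int\Big[Hf\phi\,\widetilde{\calL_k(X^2)}+\phi(\calC\zeta)_k-\langle\mathfrak j-\mathfrak e,\nabla\phi+\phi\mathfrak h\rangle\Big],
\]
where $\mathfrak j=\nabla z^2-z^2\bb$ and $\mathfrak e=\zeta\mathfrak h+2Hf\nabla(\widetilde X^2)-\varsigma\bb$. We also use \eqref{weak} for $\rho$ with the test function $ZF_1$. Since $|\phi|\le L$, we arrive at
\[
\mathcal F'=\sum_k\int(\mathrm I_k+\mathrm{II}_k+\mathrm{III}_k)+O(\varsigma),
\]
where $O(\varsigma)$ is uniform in time as $\varsigma\to0$, all the other data being fixed, and
\begin{align*}
\mathrm I_k={}&FD_tZ-\sum_{i=1}^2\langle\nabla z^i-z^i\bb,\nabla(ZF_i)\rangle,\\
\mathrm{II}_k={}&ZF_1(\calC z^1)_k+(1-\theta)ZF_2(\calC z^2)_k,\\
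\mathrm{III}_k={}&\phi\zeta D_t\log H+(1-\theta)Hf\phi\,\widetilde{\calL_k(X^2)}\\
&+\theta\langle\mathfrak j,\nabla\phi\rangle-(1-\theta)\phi\langle\mathfrak j,\mathfrak h\rangle+(1-\theta)\langle\mathfrak e,\nabla\phi+\phi\mathfrak h\rangle.
\end{align*}

{\em Step 3: estimates of the three terms.} They vanish almost everywhere in $\{Z\rho=0\}$. Elsewhere we set
\[
Y_1=\nabla\log\rho,\qquad Y_2=L\nabla\log(\rho/\widehat\rho),\qquad\DD=(\varepsilon|Y_1|^2+|Y_2|^2)^{\frac12},\qquad N=|\nabla Z|/Z.
\]
Differentiation gives
\begin{gather*}
\nabla F=F\big((1+\varepsilon)Y_1+Y_2\big),\qquad\nabla F_2=F_2\big(\varepsilon Y_1+(1+L^{-1})Y_2\big),\\
\nabla z^2=z^2Y_1-L^{-1}\widehat\rho\,Y_2,
\end{gather*}
and
\begin{equation}\label{hessian}
\sum_{i=1}^2\langle\nabla z^i,\nabla F_i\rangle=F\Big(\varepsilon|Y_1|^2+|\varepsilon Y_1+Y_2|^2+\frac{|Y_2|^2}L\Big)\ge\frac12F\DD^2 .
\end{equation}
The computation in \eqref{hessian} also shows that $F$ is convex. From these formulae and \eqref{Xbound},
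\begin{equation}\label{pointwise}
\begin{gathered}
\sqrt\varepsilon|\nabla F|\le3F\DD,\qquad\sqrt\varepsilon|\mathfrak j|\le\widehat\rho\,(2\DD+\sqrt{\varepsilon\Theta}),\\
|\nabla\phi|\le|\phi|(3\DD+N),\qquad ZFN^2\le C(ZF\Gamma+\sigma\rho).
\end{gathered}
\end{equation}

We begin with $\mathrm I_k$. By homogeneity, $\sum_iz^iF_i=(1+\varepsilon)F$ and $\sum_iz^i\nabla F_i=\varepsilon\nabla F$. Hence
\[
\mathrm I_k=FD_tZ-\langle\nabla F-F\bb,\nabla Z\rangle+\varepsilon\langle\bb,\nabla(ZF)\rangle-Z\sum_{i=1}^2\langle\nabla z^i,\nabla F_i\rangle .
\]
Let $\mathfrak l=(A+1)\nabla\log\omega$. After an integration by parts, the integral of the first two terms becomes
\[
\int\Big[\omega^{A+1}F\big(\calL_k(X^2)+\langle\mathfrak l,\nabla(X^2)\rangle\big)+(A+1)ZFD_t\log\omega-Z\langle\nabla F-F\bb,\mathfrak l\rangle\Big].
\]
As $\omega^{A+1}F\le\rho$, this integrand is at most
$C\sigma\rho+CZF[\Gamma+(\DD+\sqrt{\varepsilon\Theta})\sqrt{\Gamma/\varepsilon}]$. The third term of $\mathrm I_k$ is at most $ZF\sqrt{\varepsilon\Theta}(3\DD+N)$. By \eqref{hessian} and Young's inequality,
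\begin{equation}\label{I}
\int\mathrm I_k\le\int\Big[-\frac14ZF\DD^2+CZF\Big(\varepsilon\Theta+\frac\Gamma\varepsilon\Big)+C\sigma\rho\Big].
\end{equation}

To estimate $\mathrm{II}_k$, set $z_j^\theta=(z_j^1,(1-\theta)z_j^2)$ and $x_j=\theta z_j^2/(z_j^1+z_j^2)\le\theta$. By \eqref{param}, $(1-x_j)^{-L}\le(1-Lx_j)^{-1}\le1+Lx_j+\varepsilon$. Denoting the gradient of $F$ by $F'$, we thus have
\[
F(z_j^\theta)=(1-x_j)^{-L}F(z_j)\le(1+\varepsilon+Lx_j)F(z_j)=F'(z_j)\cdot z_j^\theta .
\]
On the other hand, convexity and homogeneity give $F'(z_k)\cdot z_j^\theta\le F(z_j^\theta)+\varepsilon F(z_k)$. Since $v_{jj}\ge r_j\ge0$, it follows that
\begin{align}
\sum_k\mathrm{II}_k&=Z\sum_k\sum_{j\ne k}|v_{jk}|F'(z_k)\cdot z_j^\theta-Z\sum_jv_{jj}F'(z_j)\cdot z_j^\theta\notag\\
&\le\varepsilon\Theta Z\sum_kF(z_k)-Z\sum_jr_jF(z_j^\theta)\le\varepsilon\Theta Z\sum_kF(z_k).\label{II}
\end{align}

We turn to $\mathrm{III}_k$. Note that $F\le\rho^\varepsilon\widehat\rho$ and $\zeta+\varsigma\le\widehat\rho$. By \eqref{Xbound} and \eqref{fmass}--\eqref{Hbound}, the sum of the first two terms is at most $CL(RZF+\widetilde\sigma\widetilde\rho)$, and
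\[
ZF\frac{|\mathfrak e|^2}{\widehat\rho^{\,2}}\le C\big(ZF|\mathfrak h|^2+HZ\rho^\varepsilon f|\nabla\widetilde X|^2+\varsigma\Theta\big)\le C(RZF+\widetilde\sigma\widetilde\rho)+O(\varsigma).
\]
By \eqref{param} and \eqref{pointwise}, the sum of the other three terms is at most
\begin{align*}
&ZF\bigg[(2\DD+\sqrt{\varepsilon\Theta})\Big(\frac{3\DD+N}{100}+\frac{L|\mathfrak h|}{\sqrt\varepsilon}\Big)+\frac{L|\mathfrak e|}{\widehat\rho}(3\DD+N+|\mathfrak h|)\bigg]\\
&\qquad\le\frac14ZF\DD^2+CZF\Big(\varepsilon\Theta+N^2+\frac{L^2|\mathfrak h|^2}\varepsilon+\frac{L^2|\mathfrak e|^2}{\widehat\rho^{\,2}}\Big).
\end{align*}
Since $|\mathfrak h|^2\le C\varepsilon R$, we conclude that
\begin{equation}\label{III}
\mathrm{III}_k\le\frac14ZF\DD^2+CZF(\varepsilon\Theta+\Gamma)+CL^2(RZF+\sigma\rho+\widetilde\sigma\widetilde\rho)+O(\varsigma).
\end{equation}

{\em Step 4: conclusion.} In $\{Z>0\}$ we have $\varepsilon\Theta+\Gamma/\varepsilon\le C\varepsilon\Lambda^{2/d}\omega^{-2}=CR(\omega_0/\omega)^2$. Distinguishing the cases $\omega\ge\omega_0$ and $\omega<\omega_0$, we deduce from \eqref{Zbounds} that
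\[
ZF(\varepsilon\Theta+\Gamma/\varepsilon)\le CR(ZF+\Lambda^{-1}\nu\rho).
\]
Adding \eqref{I}, \eqref{II} and \eqref{III}, we get
\[
\mathcal F'\le CL^2R(\mathcal F+\Lambda^{-1})+CL^2(\mu_\Lambda+\widetilde\mu_\Lambda)+O(\varsigma).
\]
Recall that $L^2R(t_2-t_1)=1$. We apply Gronwall's lemma, use \eqref{mu} and \eqref{initial}, and let $\varsigma\to0$. This gives
\begin{equation}\label{final}
\sum_k\int Z\rho_k^{1+\varepsilon}\Big(\frac{\rho_k}{\rho_k+\zeta_k}\Big)^L\le\frac{CL^2}\Lambda\qquad\text{at time }t_2,
\end{equation}
where the integrand is zero if $\rho_k=0$.

From now on all functions are evaluated at $t_2$. We divide the set $\{u_k>1/8,\ \widetilde U\le2\ell_0\}$ into three parts. The part where $\nu>\Lambda$ has measure at most $8/\Lambda$ by \eqref{cheb}. On the part where $\nu\le\Lambda$ and $\zeta_k\le c_*\rho_k$, the integrand in \eqref{final} is at least $c(1+c_*)^{-L}\ge c\Lambda^{-2c_*}$. This part has therefore measure at most $CL^2\Lambda^{2c_*-1}\le C\Lambda^{3c_*-1}$. On the remaining part,
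\[
\widetilde Wf_k\ge W\zeta_k>c_*\omega^{A-2}u_k>2\ell_0\ge\widetilde u_k\ge\widetilde\omega^Af_k.
\]
This forces $\widetilde W=\omega_0^A$ and $f_k>2\ell_0\omega_0^{-A}$. By \eqref{fmass}, this part has measure at most $C\omega_0^{A-1}\le C/\Lambda$. Summing over $k$, we obtain the bound $C\Lambda^{3c_*-1}=C\tau^q$, where
\[
q=\frac{1-3c_*}{2/d-\gamma/5}=\frac d2\cdot\frac{1-3c_*}{1-4c_*}>\frac d2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:small}
There is $\delta_0=\delta_0(d,m,s)>0$ such that $U(0)\le1/4$ in $\overline\Omega$ whenever Hypotheses $\ref{hyp:norm}$ hold with $\delta\le\delta_0$.
\end{proposition}

\begin{proof}
We assume that $\delta\le\min\{\delta_1,1/8\}$.

{\em Step 1.} We show that, for some $q_1=q_1(d,s)>d/2$,
\begin{equation}\label{tail}
|\{\Theta>\lambda,\ U(t)>1/8\}|\le C\lambda^{-q_1},\qquad t\in[-1/4,0],\ \lambda>0.
\end{equation}
By \eqref{cheb}, it suffices to consider large $\lambda$. Fix $\beta\in(d/(2q),1)$ and let $\tau=\lambda^{-\beta}$ and $\Lambda=\ell_0\lambda^{d/2}$. By Lemma \ref{lem:average}, there is $t'\in(t-\tau,t)$ such that
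\[
|\{\nu(t')\ge\Lambda,\ U(t')>2\ell_0\}|\le C\lambda^{-\frac d2-\frac{(1-\beta)d}{d+2}}.
\]
This set contains $\{\Theta>\lambda,\ U(t')>2\ell_0\}$, because $\nu(t')\ge\omega(t')\Theta^{d/2}$. By Lemma \ref{lem:persist}, the set $\{U(t)>1/8,\ U(t')\le2\ell_0\}$ has measure at most $C\lambda^{-\beta q}$. Since $\Theta$ does not depend on time, \eqref{tail} follows.

{\em Step 2.} As $s>d$ and $q_1>d/2$, we can fix $\varepsilon>0$ such that
\[
\frac2d-\frac{2(1+\varepsilon)}s\ge\varepsilon,\qquad q_1\Big(\frac2d-\varepsilon\Big)-\frac{2\varepsilon}d\ge1+\varepsilon .
\]
Set
\[
l_n=\frac14-2^{-n-3},\qquad\alpha_n=\sup_{-2^{-n-2}\le t\le0}|\{U(t)>l_n\}|\le8\delta\le1.
\]
Suppose that $\alpha_n>0$. We apply Lemma \ref{lem:step} with the levels $l_n$ and $l_{n+1}$, with $\tau=2^{-n-3}$, $\alpha=\alpha_n$ and $\Lambda=\alpha_n^{-1-\varepsilon}$, and with a fixed cut-off equal to $1$ in $[0,1]$. Then $\alpha_n^{1+2/d}\Lambda^{2/s}\le\alpha_n^{1+\varepsilon}$. Moreover, $\Theta\le C\Lambda^{2/d}$ on $E(t')$, so that \eqref{tail} with $\lambda=\alpha_n^{\varepsilon-2/d}$ gives
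\[
\alpha_n^{\frac2d}\int_{E(t')}\Theta\le\alpha_n^{\frac2d}\big(\lambda\alpha_n+C\Lambda^{\frac2d}\lambda^{-q_1}\big)\le C\alpha_n^{1+\varepsilon}.
\]
By \eqref{mu} and \eqref{cheb}, both $\int_{-1}^0\mu_\Lambda$ and $|\{X(t)<1,\ U(t)>1/8\}|$ are at most $1/\Lambda=\alpha_n^{1+\varepsilon}$. Hence
\[
\alpha_{n+1}\le C8^n\alpha_n^{1+\varepsilon},
\]
and this is also true if $\alpha_n=0$. If $\delta$ is so small that $C(8\delta)^\varepsilon\le8^{-1/\varepsilon}$, then $\alpha_n\le8^{-n/\varepsilon}\alpha_0$ by induction. Thus $\{U(0)>1/4\}$ is a null set, and $U(0)$ is continuous.
\end{proof}

\subsection{The main estimates}
We return to the operator $\A$, with $\Theta$ and $\Gamma(w)$ given by \eqref{ThetaGamma}.

\begin{hyp}\label{hyp:weight}
Let $\nu$ be a time-dependent Lyapunov function, $0<a<b<T$, and let $w:[a,b]\times\R^d\to[0,\infty)$ be locally Lipschitz continuous. There are $s>d$ and $\kappa\ge0$ such that, almost everywhere in $\{w>0\}$,
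\[
{\rm(i)}\ \ w\le\nu,\qquad{\rm(ii)}\ \ \Gamma(w)\le\kappa\Big(\frac\nu w\Big)^{\frac2s},\qquad{\rm(iii)}\ \ \Theta\le\kappa\Big(\frac\nu w\Big)^{\frac2d}.
\]
\end{hyp}

Under these assumptions we set
\[
\mathscr H(t,x)=\eta^{-\frac d2}\Big(\kappa+M^-+\frac1{t-a}\Big)^{\frac d2}\nu(0,x)\max_{[a,t]}e^G,\qquad t\in(a,b],\ x\in\R^d.
\]

\begin{theorem}\label{thm:main}
Assume Hypotheses $\ref{hyp:base}$ and $\ref{hyp:weight}$. There is a constant $C$, depending only on $d$, $m$ and $s$, such that
\begin{equation}\label{main}
w(t,y)\sum_{k=1}^m|p_{hk}(t,x,y)|\le w(t,y)\sum_{k=1}^mp^P_{hk}(t,x,y)\le C\mathscr H(t,x)
\end{equation}
for every $h=1,\ldots,m$, $t\in(a,b]$ and $x,y\in\R^d$.
\end{theorem}

\begin{proof}
Fix $h$, $t$, $x$ and $n>|x|$. Let $\Omega=B(n)$ and $\rho_k=p^n_{hk}(\cdot,x,\cdot)$, and set $K(t')=\kappa+M^-+(t'-a)^{-1}$ and $\mathfrak g=2\max_{[a,t]}e^G$. By \eqref{domination}, it suffices to show that
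\begin{equation}\label{goal}
K^{-\frac d2}w\rho_k\le C\eta^{-\frac d2}\mathfrak g\,\nu(0,x)\qquad\text{in }(a,t]\times\overline\Omega,\quad k=1,\ldots,m.
\end{equation}
The left-hand side extends continuously by zero to time $a$. We may assume that its maximum over all points and indices is positive. Let it be attained at $(t_0,y_0,k_0)$, and set
\[
w_0=w(t_0,y_0),\qquad S=w_0\rho_{k_0}(t_0,y_0),\qquad\kappa_0=4dK(t_0),\qquad J=[t_0-\kappa_0^{-1},t_0].
\]
For $t'\in J$ we have $t'-a\ge(1-\frac1{4d})(t_0-a)$ and $M^-(t_0-t')\le1/4$. Hence $w\rho_k\le(1-\frac1{4d})^{-d/2}S\le(4/3)^{1/2}S$ in $J\times\overline\Omega$. In this set we define
\[
\omega=\min\Big\{\frac w{w_0},1\Big\},\qquad\overline\rho=\frac{w_0}{2S}e^{M^-(t_0-t')}\rho,\qquad\overline\nu=\frac{\mathfrak g}{w_0}e^{-M^-(t_0-t')-G(t')}\nu .
\]
Then $\overline\rho$ is an orbit and $\overline\nu$ is a supersolution for the operator with potential $V+M^-I$. For this operator the functions $r_k$ are nonnegative and $\Theta$ is unchanged. Moreover, $\omega\overline\rho_k\le1$ and $\overline\nu\ge\nu/w_0\ge\omega$. In $\{\omega>0\}$ we have $\overline\nu/\omega\ge\nu/w$ and $\Gamma(\omega)\le\Gamma(w)$ almost everywhere. By \eqref{moment},
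\[
\sum_k\int\overline\nu\,\overline\rho_k\le\frac{\mathfrak g\,\nu(0,x)}{2S}.
\]
Now take $\kappa_0(t'-t_0)$ and $(\kappa_0/\eta)^{1/2}y$ as new variables. This divides $Q^k$ by $\eta$, divides $\Theta$ and $\Gamma(\omega)$ by $\kappa_0\ge\kappa$, and multiplies integrals in space by $(\kappa_0/\eta)^{d/2}$. If the number
\[
\delta=\Big(\frac{\kappa_0}\eta\Big)^{\frac d2}\frac{\mathfrak g\,\nu(0,x)}{2S}
\]
were at most $\delta_0$, then Hypotheses \ref{hyp:norm} would hold, and Proposition \ref{prop:small} would contradict the equality $(\omega^2\overline\rho_{k_0})(t_0,y_0)=1/2$. Hence $\delta>\delta_0$, which is \eqref{goal} at the maximum point.
\end{proof}

\begin{remark}
Suppose that \cite[Hypotheses 4.2]{ALP} hold on $[a_0,b_0]$, with constants $c_1,\ldots,c_8$ and Lyapunov functions $\nu_1\le\nu_2$. Then Hypotheses \ref{hyp:weight} hold on the same interval with
\[
\nu=c_1^{s/2}\nu_2,\qquad\kappa=c_1^{-1}\big(c_4+\sqrt m\,c_5+\eta^{-1}(c_2^2+c_6^2)\big).
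\]
Thus Theorem \ref{thm:main} applies to every operator and weight covered by \cite[Theorem 4.3]{ALP}, and conditions (iii), (vii) and (viii) of that paper are not used. The right-hand sides are not identical: $\mathscr H$ contains the maximum of $e^G$ instead of its integral, and it contains $M^-$.
\end{remark}

The weight can be eliminated from the statement. Let $\mathrm d(y,y')$ be the supremum of $\phi(y')-\phi(y)$ over all $\phi\in C^1(\R^d)$ such that $|\nabla\phi|_k\le1$ in $\R^d$ for every $k$. The function $\mathrm d(y,\cdot)$ is Lipschitz continuous and $|\nabla\mathrm d(y,\cdot)|_k\le1$ almost everywhere, since it is a locally uniform limit of finite maxima of functions $\phi-\phi(y)$. We set
\[
\mathscr C_r(t,y)=[t-r^2,t]\times\{y'\in\R^d:\mathrm d(y,y')<r\}.
\]

\begin{corollary}\label{cor:local}
Assume Hypotheses $\ref{hyp:base}$ and let $\nu$ be any time-dependent Lyapunov function. There is $C=C(d,m)$ such that, for $0<r^2<t<T$, $x,y\in\R^d$ and every $h$,
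\[
\sum_{k=1}^m|p_{hk}(t,x,y)|\le C\eta^{-\frac d2}\nu(0,x)\max_{[t-r^2,t]}e^G\ \sup_{\mathscr C_r(t,y)}\frac{(r^{-2}+M^-+\Theta)^{d/2}}\nu .
\]
\end{corollary}

\begin{proof}
We may assume that the supremum, say $S$, is finite. Let $s=d+1$, $\kappa_1=r^{-2}+M^-$, $w_0=\kappa_1^{d/2}/S$ and $w=w_0[(1-\mathrm d(y,\cdot)/r)^+]^s$. In $\mathscr C_r(t,y)$ we have $w\le w_0\le\nu$ and
\[
\Theta\le(S\nu)^{\frac2d}\le\kappa_1(\nu/w)^{\frac2d},\qquad\Gamma(w)\le s^2r^{-2}(w_0/w)^{\frac2s}\le s^2\kappa_1(\nu/w)^{\frac2s}.
\]
Apply Theorem \ref{thm:main} with $[a,b]=[t-r^2,t]$ and $\kappa=s^2\kappa_1$, and divide by $w(y)=w_0$.
\end{proof}

\subsection{Weights in both variables}
Suppose that $b^k\in C^{1+\alpha}_{\rm loc}$. The formal adjoint $\A^{P,*}$ of $\A^P$ has the form \eqref{operator}, with drifts $-b^k$, off-diagonal entries $-|v_{kh}|$ and diagonal entries $v_{kk}+\dv b^k$. In particular, $\dv b^k$ does not appear in the corresponding function $\Theta$. The duality argument of \cite[Section 4.1]{ALP} gives the following result.

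\begin{corollary}
In addition to the assumptions of Theorem $\ref{thm:main}$, suppose that $\A^{P,*}$ satisfies Hypotheses $\ref{hyp:base}$ and $\ref{hyp:weight}$ with the same $a$, $b$, $s$ and a weight $w_*$. Let $\mathscr H_*$ be the corresponding function $\mathscr H$. Then, for $t\in(a,b]$ and $x,y\in\R^d$,
\[
\big(w(t,y)w_*(t,x)\big)^{\frac12}|p_{hk}(t,x,y)|\le C\big(\mathscr H(t,x)\mathscr H_*(t,y)\big)^{\frac12}.
\]
\end{corollary}

\begin{proof}
The Dirichlet semigroups of $\A^P$ and $\A^{P,*}$ are adjoint to each other. By \eqref{domination}, the kernels of $\A^{P,*}$ therefore satisfy $p^{P,*}_{kh}(t,y,x)=p^P_{hk}(t,x,y)$. Multiply the estimates \eqref{main} for the two operators.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Optimality of the exponents}
We first show that Hypothesis \ref{hyp:weight}(iii) cannot be relaxed, not even by a logarithmic factor. In the second example there is no drift, and the confinement is produced by switching between two diffusions. Ratchet effects of this kind are familiar from models of molecular motors (see e.g.\ \cite{CHK}).

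\begin{proposition}\label{prop:sharp}
Let $d\ge1$ and let $\Psi:[1,\infty)\to(0,\infty)$ be nondecreasing, with $\sup_{N\ge1}N^{-2/d}\Psi(N)=\infty$. Theorem $\ref{thm:main}$ becomes false if Hypothesis $\ref{hyp:weight}(iii)$ is replaced by $\Theta\le\kappa\Psi(\nu/w)$, even if $C$ may depend on $\Psi$. It fails in each of the following classes:
\begin{enumerate}[\rm (a)]
\item $m=1$, $Q^1=I$ and $V=0$;
\item $m=2$, $b^1=b^2=0$, $\frac23I\le Q^k\le2I$ and $r_1=r_2=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\em Step 1.} In each class we construct an operator $\A=\A^P$, whose coefficients are bounded together with all their derivatives, and a positive solution $\pi$ of $\A^{P,*}\pi=0$, which decays exponentially together with its derivatives. Let $r=(1+|x|^2)^{1/2}$. In class (a) we take $b^1=-\nabla r$ and $\pi=e^{-r}$.

In class (b) we take, for $k=1,2$,
\[
Q^k=\Big(1+\frac{(-1)^k}2\sin r\Big)^{-1}I,\qquad\pi_k=\int_r^\infty e^{-\frac\tau8}\Big(\frac12\sin^2\tau+(-1)^k\sin\tau\Big)d\tau .
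\]
Writing $\frac12\sin^2\tau=\frac14-\frac14\cos2\tau$, we find that $|e^{r/8}\pi_k-2|\le9/8$. Moreover,
\[
Q^1\nabla\pi_1=-Q^2\nabla\pi_2=e^{-r/8}\sin r\,\nabla r.
\]
The divergence $\psi$ of this field satisfies $|\psi|\le Ke^{-r/8}$ for some $K>0$. Set
\[
a_1=\frac{Ke^{-r/8}+\psi}{\pi_1},\qquad a_2=\frac{Ke^{-r/8}}{\pi_2},\qquad V=\begin{pmatrix}a_1&-a_1\\-a_2&a_2\end{pmatrix}.
\]
Then $a_1$ and $a_2$ are nonnegative and bounded with all their derivatives. Both equations of the system $\A^{P,*}\pi=0$ reduce to the identity $a_1\pi_1-a_2\pi_2=\psi$.

{\em Step 2.} For real $n\ge1$, consider the operator with coefficients $Q^k(nx)$, $nb^k(nx)$ and $n^2V(nx)$. It satisfies Hypotheses \ref{hyp:base} with $\eta=2/3$ and $M=0$. For $N\ge1$, the function $\nu=N(1+n^{-2}|x|^2)$ is a Lyapunov function with respect to a constant $g$ independent of $n$ and $N$. An integration by parts shows that $\pi(n\cdot)$ is invariant, that is, the kernels of the rescaled operator satisfy
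\[
\pi_k(ny)=\sum_h\int_{\R^d}\pi_h(nx)p_{hk}(1,x,y)dx\qquad\text{for almost every }y.
\]
For large $N$ choose $n^2=\Psi(N)/\|\Theta\|_\infty$, where $\Theta$ refers to the operator in Step 1. The modified hypotheses then hold with $w=1$, $\kappa=1$ and $[a,b]=[1/2,1]$. Estimate \eqref{main} would give $p_{hk}(1,x,y)\le CN(1+|x|^2)$, and hence $\pi_k(0)\le CNn^{-d}$. This means that $N^{-2/d}\Psi(N)$ is bounded, a contradiction.
\end{proof}

Unlike the coefficients, the weight is allowed to depend on time, and for it the endpoint is not admissible.

\begin{proposition}\label{prop:weight}
If $d\ge2$, then Theorem $\ref{thm:main}$ is false for $s=d$, even for $m=1$ and $\A=\Delta$.
\end{proposition}

\begin{proof}
Let $\mathcal G(t,y)$ be the Gauss kernel, $n\ge1$, $T=1+e^{-n}/2$ and $[a,b]=[1/2,1]$. For a constant $K>0$ set
\[
\nu(t,y)=K\bigg(1+\mathcal G(1-t+e^{-n},y)+\frac1n\int_{e^{-n}}^2\mathcal G(1-t+\tau,y)\frac{d\tau}\tau\bigg).
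\]
Then $D_t\nu+\Delta\nu=0$ and $\nu(0,0)\le4K$. Further, let
\[
\varpi=\min\{1,\max\{1-t,|y|^2,e^{-n}\}\},\qquad z=1+n^{-\frac12}\log(1/\varpi),\qquad w=z^d.
\]
Below, $c$ and $C$ depend only on $d$. We have $\nu\ge cK(1+n^{-1}\varpi^{-d/2})$. This is clear where $\varpi=1$, and elsewhere it follows by restricting the integral to $[\varpi,2\varpi]$. Where $\varpi=1-t$, the second term of $\nu$ gives $\nu\ge cK\varpi^{-d/2}$. Since $d\ge2$,
\[
w\le C(1+n^{-1}\varpi^{-\frac d2}),\qquad w\Big(\frac{|\nabla w|}w\Big)^d=d^d|\nabla z|^d\le Cn^{-1}\varpi^{-\frac d2}.
\]
Moreover, $D_tw$ vanishes almost everywhere outside $\{\varpi=1-t\}$, and $z\le1+\sqrt n$ gives $w(|D_tw|/w)^{d/2}=(dz|D_tz|)^{d/2}\le C\varpi^{-d/2}$. Hence conditions (i)--(iii) of Hypotheses \ref{hyp:weight} hold with $s=d$ and $\kappa=1$, for some $K$ depending only on $d$. Thus $\mathscr H(1,0)$ is bounded uniformly in $n$, whereas $w(1,0)\mathcal G(1,0)=(4\pi)^{-d/2}(1+\sqrt n)^d$.
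\end{proof}

We do not know whether $s=1$ is admissible for the weight when $d=1$.

\subsection{Polynomially growing coefficients}
Consider, as in \cite[Section 5.1]{ALP}, the coefficients
\[
q^k_{ij}=\zeta^k_{ij}(1+|x|^2)^{\alpha^k_{ij}},\quad b^k_i=-\eta^k_ix_i(1+|x|^2)^{\beta^k_i},\quad v_{hk}=\theta_{hk}(1+|x|^2)^{\gamma_{hk}},
\]
under \cite[Hypotheses 5.1]{ALP}. In particular, the exponents are nonnegative, $\gamma_{hh}>\gamma_{hk}$ for $h\ne k$, and
\[
c(1+|x|^2)^{\alpha^k_{\min}}I\le Q^k(x)\le C(1+|x|^2)^{\overline\alpha}I,
\]
where $\alpha^k_{\min}=\min_i\alpha^k_{ii}$ and $\overline\alpha=\max_{i,k}\alpha^k_{ii}$. It is shown there that Hypotheses \ref{hyp:base} hold and that, for suitable positive $\varepsilon_1$, $\sigma$ and $\varrho$, the function $\nu=e^{\varepsilon_1\xi}$, with $\xi=t^\sigma(1+|y|^2)^\varrho$, is a time-dependent Lyapunov function.

Let $w=e^{\varepsilon\xi}$ with $0<\varepsilon<\varepsilon_1$, and set
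\[
\mu=\max\Big\{0,\ \overline\alpha-1,\ \max_{i,k}(2\beta^k_i+1-\alpha^k_{\min}),\ \max_{h\ne k}\gamma_{hk}\Big\},\qquad\lambda_0=\max\Big\{\frac12,\frac{\sigma\mu}{2\varrho}\Big\}.
\]
For $t\in(0,T)$ we have
\[
\Gamma(w)+\Theta\le C\big[t^{-1}\xi+(1+\xi^2)(t^{-\sigma}\xi)^{\frac\mu\varrho}\big]\le Ct^{-2\lambda_0}(\nu/w)^{\frac2{d+1}}.
\]
Since $\nu(0,\cdot)=1$, Theorem \ref{thm:main} with $[a,b]=[t/2,t]$, $s=d+1$ and $\kappa=Ct^{-2\lambda_0}$ yields
\[
|p_{hk}(t,x,y)|\le Ct^{-\lambda_0d}\,e^{-\varepsilon t^\sigma(1+|y|^2)^\varrho},\qquad t\in(0,T),\ x,y\in\R^d.
\]
The estimate in \cite[Section 5.1]{ALP} has the same exponential factor and the prefactor $t^{1-\lambda s}$, where $s>d+2$ and
\[
\lambda\ge\max\Big\{\frac12,\ \frac{\sigma\overline\alpha}\varrho,\ \frac\sigma{2\varrho}\max_k\gamma_{kk},\ \frac\sigma{2\varrho}\max_{i,k}(2\beta^k_i+1)\Big\}\ge\lambda_0 .
\]
As $\lambda s-1>\lambda d\ge\lambda_0d$, the singularity at $t=0$ obtained here is strictly weaker for every admissible choice of the parameters.

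\end{document}
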